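# The optimal modulus of continuity in diffusion models with gradient activation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo, Sobral and Teixeira proved that $(|Du|-\kappa)_+$ has a universal, non-explicit modulus of continuity when $(|Du|-\kappa)_+^qF(D^2u)=f$ in $\{|Du|>\kappa\}$, assuming that $f$ is Lipschitz and that this set is open. We remove both assumptions, allow any compact convex degeneracy set, and determine the modulus. In the plane it is Hölder. In dimension $n\ge3$, for a ball of degeneracy, it is $|\log r|^{-2/\gamma}$ with $\gamma=(n-2)\Lambda/\lambda-1$, replaced by $\exp(-c\sqrt{|\log r|})$ when $\gamma=0$. Explicit solutions show that these rates are optimal. In particular, Hölder continuity fails in every dimension $n\geq 3$, even for the Laplacian with $f=0$.

## 1. Introduction

Let $n\ge2$ and $0<\lambda\le\Lambda$. The Pucci operators $\mathcal M^+(X)$ and $\mathcal M^-(X)$ are the supremum and infimum of $\operatorname{tr}(AX)$ over $\lambda I\le A\le\Lambda I$. Throughout, $F$ is $(\lambda,\Lambda)$-elliptic and normalized:
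$$\mathcal M^-(X-Y)\le F(X)-F(Y)\le\mathcal M^+(X-Y),\qquad F(0)=0 .$$
No convexity or smoothness of $F$ is assumed. A constant is *universal* if it depends only on $n,\lambda,\Lambda$.

### 1.1. Previous results

Araújo, Sobral and Teixeira [AST] studied
$$(|Du|-\kappa)_+^q\,F(D^2u)=f\quad\text{in }\{|Du|>\kappa\}.\tag{1.1}$$
Their *$\kappa$-grad viscosity solutions* are tested only by functions whose slope at the contact point exceeds $\kappa$. Such solutions are locally Lipschitz [AST, Theorem 3.1].

Their main theorem [AST, Theorem 5.1] concerns the smaller class of *effective* solutions, for which $\{|Du|>\kappa\}$ is assumed to be open. It states that, if $f$ is Lipschitz, then $(|Du|-\kappa)_+$ has a modulus of continuity depending only on the data. No rate is given. To our knowledge, this is the best previous result on gradient continuity for (1.1) with $\kappa>0$.

Several related results are known.

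- For equations that hold only where the gradient is large, Hölder and Harnack estimates for $u$ are due to Imbert and Silvestre [IS16]. They were recently extended by Phan [P].
- Chang-Lara and Pimentel [CP] proved continuity of $|Du|$ for $\min\{-\Delta u-1,|Du|-1\}=0$.
- For equations degenerating only at $Du=0$, there are $C^{1,\alpha}$ estimates [CS, IS13, ART].
- In divergence form, continuity of the truncated gradient is due to Santambrogio and Vespri [SV] in the plane, and to Colombo and Figalli [CF] in all dimensions. The optimal modulus in that setting is listed as open in [S, Remark 3.8]. We treat only the nondivergence problem.

### 1.2. New results

Let $K\subset\mathbb R^n$ be nonempty, compact and convex. Write $d_K$ for the distance to $K$, $\pi_K$ for the nearest point projection, and $s_K(z)=\max_{\xi\in K}\xi\cdot z$ for the support function. The map
$$G(\xi)=\xi-\pi_K(\xi)$$
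is $1$-Lipschitz, and $|G|=d_K$. For $K=\overline B_\kappa$ we have $G(\xi)=(|\xi|-\kappa)_+\,\xi/|\xi|$.

Let $q,M\ge0$. We say that $u\in C(B_1)$ satisfies
$$d_K(Du)^q\,|F(D^2u)|\le M\quad\text{where }Du\notin K\tag{1.2}$$
if the following holds whenever $\varphi\in C^2$ touches $u$ at a point where $D\varphi\notin K$. At that point, $d_K(D\varphi)^qF(D^2\varphi)$ is at least $-M$ if the contact is from above, and at most $M$ if it is from below. Every $\kappa$-grad solution of (1.1) with bounded $f$ satisfies (1.2), with $K=\overline B_\kappa$ and $M=\sup|f|$.

The shape of $K$ enters through an exponent $p\in[1,2]$ such that
$$s_K(e+w)+s_K(e-w)-2s_K(e)\le C_K|w|^p\qquad\text{for }|e|=1,\ w\perp e,\ |w|\le1. \tag{$S_p$}$$
Every $K$ satisfies $(S_1)$ with $C_K=\operatorname{diam}K$. The ball $\overline B_\kappa$ satisfies $(S_2)$ with $C_K=\kappa$. Set
$$m=(n-2)\frac\Lambda\lambda,\qquad\gamma=m-1 .$$
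For $n\ge3$ we have $\gamma\ge0$, with equality exactly when $n=3$ and $\lambda=\Lambda$.

**Theorem 1.** *Let $K$ satisfy $(S_p)$, and let $u\in C(B_1)$ be a bounded solution of (1.2). Then $u$ is locally Lipschitz, and $G(Du)$ agrees a.e. with a continuous map $\mathcal G$ satisfying*
$$|\mathcal G(x)-\mathcal G(y)|\le C\,\omega(|x-y|)\qquad\text{for }x,y\in B_{1/2},$$
*where*
$$\omega(r)=\begin{cases}r^{\alpha},\quad \alpha=\min\{\alpha_0,\frac1{1+q}\},& n=2,\\[3pt] \exp\big(-c\sqrt{1+|\log r|}\,\big),&\gamma=0,\\[3pt] (1+|\log r|)^{-p/\gamma},&\gamma>0.\end{cases}$$
*The constants $\alpha_0,c>0$ are universal. The constant $C$ depends only on $n,\lambda,\Lambda,p,q,M,C_K,\max_{\xi\in K}|\xi|$ and $\|u\|_\infty$.*

*Moreover, on the open set $\Omega=\{\mathcal G\ne0\}$ the function $u$ is $C^1$ and $Du\notin K$. At points of $B_1\setminus\Omega$, every test function has gradient in $K$.*

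Thus the active region is automatically open, and the equation holds there in the ordinary viscosity sense.

For the converse, let $K_p$ be the closed unit ball of the $\ell^{p'}$ norm, where $1/p+1/p'=1$. It satisfies $(S_p)$, as checked in Section 5. In particular $K_2=\overline B_1$, and $K_1$ is a cube.

**Theorem 2.** *Let $n\ge3$, $0<\lambda\le\Lambda$ and $p\in[1,2]$. There are a convex $(\lambda,\Lambda)$-elliptic operator $F$, equal to $\lambda\operatorname{tr}$ if $\lambda=\Lambda$, and a Lipschitz function $u$ on $B_1$ with the following properties.*

1. *$u$ is smooth in $B_1\setminus\{0\}$ and differentiable at $0$, with $Du(0)=e_n\in K_p$. If $p>1$, then $u\in C^1(B_1)$.*
2. *$F(D^2u)=0$ at every point where $Du\notin K_p$. Hence $u$ satisfies (1.2) with $K=K_p$, $M=0$ and any $q$.*
3. *For some $c>0$ and all $0<r\le1/2$,*
$$d_{K_p}\big(Du(-re_n)\big)\ge\begin{cases}c\exp\big(-5\sqrt{|\log r|}\,\big),&\gamma=0,\\ c\,|\log r|^{-p/\gamma},&\gamma>0.\end{cases}$$

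So the exponent $p/\gamma$ in Theorem 1 is exact for all $n,\lambda,\Lambda,p$ with $\gamma>0$. For (1.1) with the Laplacian and $\kappa>0$, the optimal modulus of $(|Du|-\kappa)_+$ has the form
$$r^\alpha\quad(n=2),\qquad \exp\big(-c\sqrt{|\log r|}\,\big)\quad(n=3),\qquad|\log r|^{-2/(n-3)}\quad(n\ge4).$$

**Remarks.**

(a) The function $u=\kappa|x_1|+|x_1|^{(2+q)/(1+q)}$ solves (1.1) with $F=\lambda\operatorname{tr}$ and constant $f$. Hence the planar exponent in Theorem 1 is optimal whenever $1/(1+q)\le\alpha_0$. This example also shows that $Du$ itself need not be uniformly continuous in $\Omega$. We do not determine the best $\alpha_0$, or the best constant $c$ when $\gamma=0$.

(b) With $K=\overline B_1$ and exponent $0$ in (1.2), Theorem 1 gives a rate in the result of [CP]. The same choice gives an explicit modulus for $(|Du|-1)_+$, independent of $q$, for solutions of $|Du|^qF(D^2u)=f$ with bounded $f$.

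### 1.3. Method

As in [CF, AST], we prove an alternative at each scale: either the gradient moves closer to $K$, or the equation becomes nondegenerate. Those papers differentiate the equation and use a weak Harnack inequality.

We work instead with the symmetric difference $v(x+he)-v(x-he)$, regarded as a function of the $n+1$ variables $(x,h)$. For linear equations this device goes back to Brandt [B]. We implement it by doubling variables, following [IL, CIL].

The main new observation is geometric. If $Du$ is within $\epsilon$ of $K$, then a deficit in the increment of $u$ along one segment persists on a whole tube of parallel segments, of width about $\epsilon^{1/p}$. A barrier measures the effect of this tube, which is of order $\epsilon^{\gamma/p}$ when $\gamma>0$.

The example in Theorem 2 has a thin inactive cusp with these proportions. Like Lebesgue's spine, it is built from the potential of a line charge.

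## 2. Symmetric differences

Write $x=(x',x_n)$, and let $\mathcal I\subset\mathbb R$ be an open interval. We say that a continuous function $v$ satisfies
$$|F(D^2v)|\le\sigma\quad\text{where }\partial_nv\in \mathcal I\tag{2.1}$$
if the two viscosity inequalities hold for test functions with $\partial_n\varphi\in \mathcal I$ at the contact point. Put
$$V(x,h)=v(x+he_n)-v(x-he_n).$$
For $\psi=\psi(x,h)$, define
$$\mathcal L^\pm\psi=\mathcal M^\pm(D_x^2\psi)+\tfrac\lambda2(\psi_{hh}-\psi_{nn}).$$
Thus $\mathcal L^-\psi$ is the infimum of $\operatorname{tr}(\tilde AD^2\psi)$ over the matrices $\tilde A=\operatorname{diag}(A-\frac\lambda2e_n\otimes e_n,\frac\lambda2)$ with $\lambda I\le A\le\Lambda I$. These matrices satisfy
$$\operatorname{diag}\big(\lambda I_{n-1},\tfrac\lambda2I_2\big)\le\tilde A\le\Lambda I_{n+1}.\tag{2.2}$$
No ellipticity is lost in the variables $x'$. This is what makes the exponent sharp.

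**Lemma 3.** *Let $v$ satisfy (2.1). Let $\psi\in C^2$ satisfy $\frac12(\psi_h\pm\psi_n)\in \mathcal I$ at $(\bar x,\bar h)$. If $V-\psi$ has a local maximum at this point, then $\mathcal L^+\psi\ge-2\sigma$ there. If it has a local minimum, then $\mathcal L^-\psi\le2\sigma$ there.*

*Proof.* The second statement follows from the first, applied to $-v$, $-F(-\,\cdot)$ and $-\mathcal I$. For the first, we may assume that the maximum is strict, by adding a quartic term to $\psi$. For $y,z\in\mathbb R^n$ let
$$\Psi_j(y,z)=\psi\Big(\frac{y+z}2,\frac{y_n-z_n}2\Big)+j|y'-z'|^2 .$$
On the subspace $\{y'=z'\}$, the function $v(y)-v(z)-\Psi_j(y,z)$ is $V-\psi$. By the usual penalization argument, for large $j$ it has local maxima
$$(y_j,z_j)\to(\bar x+\bar he_n,\ \bar x-\bar he_n).$$

The theorem on sums [CIL, Theorem 3.2] provides matrices $X,Y$ such that
$$(D_y\Psi_j,X)\in\overline J^{2,+}v(y_j),\qquad(-D_z\Psi_j,Y)\in\overline J^{2,-}v(z_j),\qquad\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Psi_j+\frac1{2j}I .$$
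The last components of the two gradients are $\frac12(\psi_h+\psi_n)$ and $\frac12(\psi_h-\psi_n)$. They lie in $\mathcal I$ for large $j$. Since $\mathcal I$ is open and $F$ is continuous, $F(X)\ge-\sigma$ and $F(Y)\le\sigma$.

Testing the matrix inequality on vectors $(\xi,\xi)$ gives
$$P:=D_x^2\psi+j^{-1}I-(X-Y)\ge0 .$$
Testing it on $(e_n,-e_n)$ gives $(X-Y)_{nn}\le\psi_{hh}+j^{-1}$. Hence $\operatorname{tr}P\ge\frac12P_{nn}\ge\frac12(\psi_{nn}-\psi_{hh})$, and
$$-2\sigma\le\mathcal M^+(X-Y)\le\mathcal M^+(D_x^2\psi)+\frac{n\Lambda}j-\lambda\operatorname{tr}P\le\mathcal L^+\psi+\frac{n\Lambda}j .$$
Let $j\to\infty$. ∎

**Lemma 4.** *Let $v\in C(B_4)$ satisfy (2.1). Suppose that $V\le\tau$ on $\overline B_2\times[0,1]$, where $\tau>0$. If*
$$N\ge2(n\Lambda\tau+\sigma)/\lambda\qquad\text{and}\qquad[N/2,3N]\subset \mathcal I,$$
*then $V(x,h)\le4Nh$ on $B_1\times[0,1]$.*

*Proof.* Fix $x_0\in B_1$. On $\overline B_1(x_0)\times[0,1]$ consider
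$$\psi=\tau|x-x_0|^2+N(4h-h^2).$$
Since $V(x,0)=0$ and $N\ge2\tau$, we have $V\le\psi$ on the boundary of this set. In its interior,
$$\tfrac12(\psi_h\pm\psi_n)\in[N-\tau,2N+\tau]\subset \mathcal I,\qquad\mathcal L^+\psi=2n\Lambda\tau-\lambda N-\lambda\tau<-2\sigma .$$
By Lemma 3, $V-\psi$ has no interior maximum. So $V\le\psi$, and we evaluate at $x=x_0$. ∎

This recovers the Lipschitz estimate. Let $u$ satisfy (1.2), let $x_0\in B_{3/4}$, and rotate a given unit vector $e$ to $e_n$. Apply Lemma 4 to $v(x)=16u(x_0+x/16)$, with
$$\mathcal I=\big(1+\max_K|\xi|,\infty\big),\qquad\sigma=M,\qquad\tau=1+32\|u\|_\infty .$$
We obtain $u(x_0+he)-u(x_0-he)\le4Nh$ for $0\le h\le1/16$. Therefore
$$\|Du\|_{L^\infty(B_{3/4})}\le C\big(1+\|u\|_\infty+M+\max_K|\xi|\big),\qquad C\text{ universal}.\tag{2.3}$$

We have not yet used $F(0)=0$. If $F(0)\neq0$, then (2.3) allows us to replace $F$ by $F-F(0)$ in $B_{3/4}$, at the cost of increasing $M$. So that normalization is harmless.

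## 3. The key alternative

Fix the universal constants
$$\tau=\frac\lambda{16n\Lambda},\qquad k=\frac{4\Lambda}\lambda,$$
and define, for $\rho>0$,
$$\Phi(\rho)=\int_\rho^\infty t^{-m}e^{-kt}\,dt=\int_0^\infty(\rho+t)^{-m}e^{-k(\rho+t)}\,dt .$$
The last integrand is log-convex in $\rho$. Hence $\Phi$ is log-convex, by Hölder's inequality. Directly from the definition,
$$\Phi''+\frac m\rho\Phi'=k|\Phi'|\ge k^2\Phi,\qquad\Phi(6)\le e^{-2k}\Phi(4).\tag{3.1}$$
For $0<\delta\le1$,
$$\Phi(\delta)\le\begin{cases}C,&n=2,\\ C(1+|\log\delta|),&\gamma=0,\\ C\delta^{-\gamma},&\gamma>0.\end{cases}\tag{3.2}$$

**Proposition 5.** *There is a universal $c_0>0$ with the following property. Let $0<\delta\le1$. Let $v$ be Lipschitz in $B_{32}$ and nondecreasing in $x_n$, and let it satisfy (2.1) with $\mathcal I=(-\infty,1)$ and $\sigma\le c_0/\Phi(\delta)$. Assume that*
$$V(x+w,h+1)\ge V(x,h)-\frac\tau2\qquad\text{for }|x|\le2,\ 0\le h\le1,\ w\perp e_n,\ |w|\le\delta.\tag{3.3}$$
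*Then either $\partial_nv\le\frac12$ a.e. in $B_1$, or $\partial_nv\ge c_0/\Phi(\delta)$ a.e. in $B_1$.*

*Proof.* Put
$$\mu=\frac{\tau\,\Phi(6)}{4\,\Phi(\delta)}<1,\qquad b=1+\frac{2n\Lambda}\lambda .$$
Choose the universal constant $c_0$ so small that
$$\frac{c_0}{\Phi(\delta)}\le\frac14\min\{1,\lambda\}\,10^{-b-2}\mu.\tag{3.4}$$
In particular $\sigma\le\lambda\mu/18\le\lambda/16$.

If $V\le\tau$ on $\overline B_2\times[0,1]$, then Lemma 4 applies with $N=1/4$. It gives $V(x,h)\le h$ on $B_1\times[0,1]$, which implies the first alternative.

Assume from now on that $V(x^*,h^*)>\tau$ for some $|x^*|\le2$ and $h^*\in[0,1]$. By monotonicity, $V\ge0$ for $h\ge0$. All points $x\pm he_n$ used below lie in $B_{32}$.

*Step 1: a tube on which $V$ is large.* Set
$$\rho=|x'-(x^*)'|,\qquad\zeta=(x_n,h-10)\in\mathbb R^2 .$$
By (3.3), $V(x^*+w,h^*+1)\ge\tau/2$ whenever $w\perp e_n$ and $|w|\le\delta$. The numbers $x_n^*\pm(h^*+1)$ lie in $[-4,4]$. If $|\zeta|\le3$, then $x_n-h\le-4$ and $x_n+h\ge4$. Monotonicity of $v$ therefore gives
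$$V\ge\tau/2\quad\text{on }\{\rho\le\delta,\ |\zeta|\le3\}.\tag{3.5}$$

*Step 2: a barrier around the tube.* On $\mathcal D=\{\delta<\rho<6,\ |\zeta|<3\}$ let
$$\psi_0=\Phi(\rho)\,\big(1-|\zeta|^2/9\big)^k,\qquad\phi=\log\psi_0,\qquad s=9-|\zeta|^2 .$$
The Hessian of $\phi$ is block diagonal. Its $x'$-block has the eigenvalue $(\log\Phi)''\ge0$ once, and the eigenvalue $(\log\Phi)'/\rho<0$ with multiplicity $n-2$. Its $\zeta$-block is negative definite, with trace $-36k/s^2$. Also $|D_\zeta\phi|=2k|\zeta|/s$.

Since $D^2\psi_0=\psi_0(D^2\phi+D\phi\otimes D\phi)$, the bounds (2.2) give
$$\begin{aligned}\frac{\mathcal L^-\psi_0}{\psi_0}&\ge\lambda(\log\Phi)''+\Lambda(n-2)\frac{(\log\Phi)'}\rho-\frac{36\Lambda k}{s^2}+\lambda\big((\log\Phi)'\big)^2+\frac{2\lambda k^2|\zeta|^2}{s^2}\\&=\lambda\,\frac{\Phi''+m\Phi'/\rho}\Phi+\lambda k^2\,\frac{9-2s}{s^2}\ \ge\ \lambda k^2-\frac{\lambda k^2}9\ >\ 0 .\end{aligned}$$
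Here we used $\Lambda=\lambda k/4$, then (3.1) and $(9-s)^2\ge0$.

Now let
$$\psi=\frac\tau{2\Phi(\delta)}\big(\psi_0-\Phi(6)\big)+\frac{2\sigma}\lambda\big((h-10)^2-9\big).$$
In $\mathcal D$ we have $\mathcal L^-\psi>2\sigma$ and
$$|D_\zeta\psi|\le\frac{\tau k}2+\frac{12\sigma}\lambda\le\frac1{8n}+\frac34<1 .$$
Thus $\frac12(\psi_h\pm\psi_n)\in \mathcal I$. The derivatives of $\psi$ in $x'$ may be large, but Lemma 3 places no restriction on them. It follows that $V-\psi$ has no local minimum in $\mathcal D$.

On $\{\rho=\delta\}$ we have $\psi\le\tau/2\le V$, by (3.5). On the rest of $\partial\mathcal D$ we have $\psi\le0\le V$. Hence $V\ge\psi$ in $\mathcal D$.

If $\delta<\rho\le4$ and $|\zeta|\le2$, then $\psi_0\ge2^{-k}\Phi(4)\ge2\Phi(6)$ by (3.1). At such points $\psi\ge2\mu-18\sigma/\lambda\ge\mu$. Together with (3.5), this proves
$$V\ge\mu\quad\text{on }\{\rho\le4,\ |\zeta|\le2\}.\tag{3.6}$$

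*Step 3: a Hopf estimate at $h=0$.* Fix $x_0\in B_1$, and write $z=(x,h)$ and $z_0=(x_0,10)$. By (3.6), $V\ge\mu$ when $|z-z_0|\le1$. The annulus $1<|z-z_0|<10$ lies in $\{h>0\}$. On it, let
$$\chi(z)=\frac\mu b\big(|z-z_0|^{-b}-10^{-b}\big).$$
Then $\chi\le V$ on the boundary of the annulus, and $|D\chi|\le\mu<1$. By (2.2) and (3.4),
$$\mathcal L^-\chi\ge\mu|z-z_0|^{-b-2}\Big(\frac\lambda2(b+1)-n\Lambda\Big)\ge\lambda\mu10^{-b-2}>2\sigma .$$
Lemma 3 gives $V\ge\chi$ in the annulus. For $0\le h\le9$ we obtain
$$V(x_0,h)\ge\frac\mu b\big((10-h)^{-b}-10^{-b}\big)\ge10^{-b-1}\mu\,h .$$
Divide by $2h$ and let $h\to0$. By (3.4), this gives the second alternative. ∎

## 4. Proof of Theorem 1

For $L\ge1$, replace $u$, $K$, $F$ by $u/L$, $K/L$, $F(L\,\cdot)/L$. This replaces $C_K$ by $C_K/L$ and $M$ by $M/L^{1+q}$. By (2.3), taking $L$ large in terms of the data, we may assume
$$|Du|\le1\ \text{ and }\ d_K(Du)\le1\ \text{ a.e. in }B_{3/4},\qquad C_K\le1,\qquad M\le M_0 .\tag{4.1}$$
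The constant $M_0=M_0(n,\lambda,\Lambda,p,q)>0$ is fixed in (4.4) below. We will use the formula
$$d_K(\xi)=\sup_{|e|=1}\big(\xi\cdot e-s_K(e)\big)_+.\tag{4.2}$$

### 4.1. One step

For $0<\epsilon\le1$ let $\delta_\epsilon=(\tau\epsilon/8)^{1/p}$. By (3.2), there is a universal $c_*\in(0,\frac12)$ such that the function
$$\beta(\epsilon)=\begin{cases}c_*,&n=2,\\ c_*/(1+|\log\epsilon|),&\gamma=0,\\ c_*\,\epsilon^{\gamma/p},&\gamma>0\end{cases}$$
satisfies $2\beta(\epsilon)\le c_0/\Phi(\delta_\epsilon)$.

**Lemma 6.** *Suppose that $d_K(Du)\le\epsilon\le1$ a.e. in $B_{32r}(x_0)\subset B_{3/4}$, and that $rM(2/\epsilon)^{1+q}\le\beta(\epsilon)$. Then at least one of the following holds.*

*(a) $d_K(Du)\le(1-\beta(\epsilon))\,\epsilon$ a.e. in $B_r(x_0)$.*

*(b) For some unit vector $e$, we have $\frac34\epsilon\le\partial_eu-s_K(e)\le\epsilon$ a.e. in $B_r(x_0)$.*

*Proof.* Let $\tilde u(x)=u(x_0+rx)/r$ and $H(z)=s_K(z)+\epsilon|z|$. Since $D\tilde u\in K+\overline B_\epsilon$ a.e.,
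$$\tilde u(y)-\tilde u(x)\le H(y-x)\qquad\text{for }x,y\in B_{32}.\tag{4.3}$$
Fix a unit vector $e$, rotate so that $e=e_n$, and put
$$v(x)=\frac2\epsilon\big(H(e)\,x_n-\tilde u(x)\big).$$
By (4.3), $v$ is nondecreasing in $x_n$.

A test function for $v$ with $n$-th derivative less than $1$ corresponds to a test function $\varphi$ for $u$ with $\partial_e\varphi>s_K(e)+\epsilon/2$. By (4.2), such a $\varphi$ has $d_K(D\varphi)>\epsilon/2$. So $v$ satisfies (2.1) with $\mathcal I=(-\infty,1)$, with the $(\lambda,\Lambda)$-elliptic operator $X\mapsto-\frac{2r}\epsilon F(-\frac\epsilon{2r}X)$, and with
$$\sigma=rM(2/\epsilon)^{1+q}\le c_0/\Phi(\delta_\epsilon).$$

To verify (3.3), let $w\perp e$ with $|w|\le\delta_\epsilon$. Apply (4.3) from $x+he$ to $x+w+(h+1)e$, and from $x+w-(h+1)e$ to $x-he$. Using $(S_p)$, we get
$$\begin{aligned}V(x+w,h+1)-V(x,h)&\ge-\frac2\epsilon\big(H(e+w)+H(e-w)-2H(e)\big)\\&\ge-\frac2\epsilon\big(|w|^p+\epsilon|w|^2\big)\ \ge\ -\frac{4\delta_\epsilon^p}\epsilon\ =\ -\frac\tau2 .\end{aligned}$$

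Proposition 5 therefore applies. If its first alternative holds for some $e$, we obtain (b). Otherwise, for every $e$,
$$\partial_eu-s_K(e)\le(1-\beta(\epsilon))\,\epsilon\quad\text{a.e. in }B_r(x_0).$$
Taking a countable dense set of directions in (4.2) gives (a). ∎

### 4.2. The nondegenerate case

We use Caffarelli's interior estimate in the following form. There are universal $\alpha_1\in(0,1)$ and $C$ such that, if $-\sigma\le F(D^2U)\le\sigma$ in $B_1$ in the ordinary viscosity sense, then
$$[DU]_{C^{0,\alpha_1}(B_{1/2})}\le C\big(\|U\|_{L^\infty(B_1)}+\sigma\big).\tag{C}$$

We recall why two inequalities suffice. On a ball $B_r(x)\Subset B_1$, comparison shows that $U$ differs by at most $C\sigma r^2$ from the solution of $F(D^2\bar U)=0$ with the same boundary values. That solution has a universal interior $C^{1,\bar\alpha}$ estimate [CC, Corollary 5.7]. Hence the $L^\infty(B_r(x))$-distance $E(r)$ from $U$ to the affine functions satisfies
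$$E(tr)\le Ct^{1+\bar\alpha}E(r)+C\sigma r^2\qquad\text{for }t\le1/2 .$$
Iteration gives (C) with $\alpha_1=\bar\alpha/2$.

**Lemma 7.** *In case (b) of Lemma 6, $u\in C^{1,\alpha_1}(B_{r/4}(x_0))$ and*
$$\operatorname*{osc}_{B_{tr}(x_0)}Du\le C\,\Theta\,t^{\alpha_1}\qquad\text{for }0<t\le\tfrac14 .$$
*Here $C$ is universal, $\Theta=\epsilon$ if $n=2$, and $\Theta=1$ if $n\ge3$.*

*Proof.* The function $u-(s_K(e)+\frac34\epsilon)\,x\cdot e$ is nondecreasing in the direction $e$ in $B_r(x_0)$. So every test function touching $u$ there, from either side, has $d_K(D\varphi)\ge\frac34\epsilon$. With $\tilde u$ as above and $F_r=rF(\cdot/r)$, it follows that
$$|F_r(D^2\tilde u)|\le rM(2/\epsilon)^q\le\epsilon\quad\text{in }B_1$$
in the ordinary viscosity sense. For $n\ge3$, apply (C) to $\tilde u-\tilde u(0)$ and use (4.1).

Let $n=2$ and $e=e_2$. Subtracting an affine function from $\tilde u$, we obtain $U$ with $|\partial_2U|\le\epsilon$ and $U(\pm\frac12,0)=0$. On $Q=[-\frac12,\frac12]^2$ consider
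$$\varphi=N\epsilon\big(\tfrac14-x_1^2\big)+4\epsilon x_2^2,\qquad N=(4\Lambda+1)/\lambda .$$
The maximum of $U-\varphi$ over $Q$ is not attained in the interior, because $F_r(D^2\varphi)\le(8\Lambda-2\lambda N)\epsilon=-2\epsilon$. It is not attained on $\{x_2=\pm\frac12\}$, because
$$(U-\varphi)(x_1,\pm\tfrac12)\le(U-\varphi)(x_1,0)-\epsilon/2 .$$
So it is attained on $\{x_1=\pm\frac12\}$, where $U-\varphi\le\epsilon/2$.

The same argument applies to $-U$. Hence $|U|\le C\epsilon$ in $Q\supset B_{1/2}$, and we apply (C), rescaled to $B_{1/2}$. ∎

### 4.3. Iteration

Choose a universal $\alpha_0\in(0,\alpha_1]$ with $32^{-\alpha_0}\ge1-c_*$, and let $\alpha=\min\{\alpha_0,1/(1+q)\}$. For $j\ge0$ set
$$r_j=\tfrac14\,32^{-j},\qquad\epsilon_j=\begin{cases}32^{-\alpha j},&n=2,\\ \exp\big(1-\sqrt{1+c_*j}\,\big),&\gamma=0,\\ (1+c_*\gamma j/p)^{-p/\gamma},&\gamma>0.\end{cases}$$
Then $\epsilon_0=1$ and $\epsilon_{j+1}\ge(1-\beta(\epsilon_j))\,\epsilon_j$. In the last two cases this follows from $\log(\epsilon_{j+1}/\epsilon_j)\ge-\beta(\epsilon_j)$. Define
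$$M_0=\inf_{j\ge0}\frac{\beta(\epsilon_j)\,(\epsilon_j/2)^{1+q}}{r_{j+1}}.\tag{4.4}$$
This number is positive. For $n=2$ the reason is that $\alpha(1+q)\le1$. For $n\ge3$ the numerator decays subexponentially in $j$.

Fix $x_0\in B_{1/2}$. Apply Lemma 6 with $\epsilon=\epsilon_i$ and $r=r_{i+1}$, for $i=0,1,2,\dots$, until (b) first occurs. Call that index $j$, with $j=\infty$ if (b) never occurs. Then $d_K(Du)\le\epsilon_i$ a.e. in $B_{r_i}(x_0)$ for all $i\le j$.

Let $O_i$ be the essential oscillation of $G(Du)$ on $B_{r_i}(x_0)$. Since $G$ is $1$-Lipschitz and $|G|=d_K$, we have
$$O_i\le2\epsilon_i\quad(i\le j),\qquad O_i\le C\,\Theta_j\,32^{-\alpha_1(i-j)}\quad(i>j),$$
where $\Theta_j=\epsilon_j$ if $n=2$ and $\Theta_j=1$ otherwise. The second bound follows from Lemma 7 when $i\ge j+2$, and from $O_{j+1}\le O_j$ when $i=j+1$.

If $n=2$, then $O_i\le C\epsilon_i$ for every $i$, because $\alpha\le\alpha_1$. If $n\ge3$, we distinguish the cases $j\ge i$ and $j<i$ and obtain
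$$O_{2i}\le\max\{2\epsilon_i,\ C\,32^{-\alpha_1i}\}\le C\epsilon_i .$$
In every case,
$$\operatorname*{ess\,osc}_{B_r(x_0)}G(Du)\le C\omega(r)\qquad\text{for }x_0\in B_{1/2},\ 0<r\le\tfrac14 .$$
Define $\mathcal G(x_0)$ as the limit of the averages of $G(Du)$ over $B_r(x_0)$. Since also $|\mathcal G|\le1$, it satisfies the asserted estimate on $B_{1/2}$.

If $\mathcal G(x_0)\neq0$, then $j<\infty$, because $\epsilon_i\to0$. By (b) and Lemma 7, $u$ is $C^{1,\alpha_1}$ near $x_0$ and $Du(x_0)\notin K$.

If $\mathcal G(x_0)=0$, then continuity of $\mathcal G$ gives, for every unit vector $e$,
$$\max\{u(x_0+te)-u(x_0),\ u(x_0)-u(x_0-te)\}\le t\,s_K(e)+o(t)\qquad\text{as }t\downarrow0 .$$
So any test function at $x_0$ has $D\varphi(x_0)\cdot e\le s_K(e)$ for all $e$, that is, $D\varphi(x_0)\in K$.

By translation and scaling, the qualitative statements hold throughout $B_1$. This proves Theorem 1. ∎

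## 5. Proof of Theorem 2

We first check that $K_p$ satisfies $(S_p)$. Its support function is $\|\cdot\|_p$. For $1\le p\le2$ and real $s,t$ we have $|s+t|^p+|s-t|^p\le2(|s|^p+|t|^p)$. Since $\|e\|_p\ge1$ for Euclidean unit vectors $e$,
$$\tfrac12\big(\|e+w\|_p+\|e-w\|_p\big)\le\big(\|e\|_p^p+\|w\|_p^p\big)^{1/p}\le\|e\|_p+n|w|^p .$$

In this section $n\ge3$, so $m\ge1$. We write $r=|x|$, $\rho=|x'|$ and $S=\{te_n:t\ge0\}$. Constants may depend on $n,\lambda,\Lambda,p$.

### Step 1. The operator

Let $X'$ be the upper left $(n-1)\times(n-1)$ block of $X$, and let $\mu_1(X')$ be its smallest eigenvalue. Define
$$F(X)=\Lambda\operatorname{tr}X'-(\Lambda-\lambda)\,\mu_1(X')+\lambda X_{nn}.$$
This is the maximum of $\operatorname{tr}(A_\nu X)$ over unit vectors $\nu\in\mathbb R^{n-1}$, where $A_\nu=\operatorname{diag}(\Lambda I-(\Lambda-\lambda)\nu\otimes\nu,\ \lambda)$. So $F$ is convex, positively homogeneous and $(\lambda,\Lambda)$-elliptic.

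If $v=v(\rho,x_n)$ and $v_\rho/\rho$ is nonincreasing in $\rho$, then $v_{\rho\rho}\le v_\rho/\rho$. In that case
$$F(D^2v)=\lambda\Big(v_{\rho\rho}+\frac m\rho v_\rho+v_{nn}\Big)\qquad\text{for }\rho>0.\tag{5.1}$$

### Step 2. A line potential

For small $t>0$ let
$$\varepsilon(t)=\begin{cases}|\log t|^{-p/\gamma},&\gamma>0,\\ \exp\big(-5\sqrt{|\log t|}\,\big),&\gamma=0,\end{cases}\qquad\qquad a(t)=t\,\varepsilon'(t).$$
Then
$$\frac\varepsilon a=\frac\gamma p\,|\log t|\quad(\gamma>0),\qquad\frac\varepsilon a=\frac25\sqrt{|\log t|}\quad(\gamma=0).\tag{5.2}$$
In particular $a=o(\varepsilon)$ as $t\to0$. The quotient $ta'/a$ is positive and tends to $0$.

Fix $t_0$ such that $0\le ta'\le a/2$ on $(0,t_0]$, and extend $a$ by the constant $a(t_0)$ for $t>t_0$. Then
$$a(t)\le a(st)\le\sqrt s\,a(t)\quad(s\ge1),\qquad\int_0^r\frac{a(t)}t\,dt=\varepsilon(r)\quad(r\le t_0).\tag{5.3}$$
Consequently $\varepsilon(sr)=\varepsilon(r)+O(a(r))$ for $\frac12\le s\le2$ and small $r$.

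Define
$$\Gamma(z)=1+mz_n-|z-e_n|^{-m},\qquad v(x)=\int_0^\infty a(t)\,\Gamma(x/t)\,dt\quad(x\notin S).$$
We have $\Gamma(0)=0$ and $D\Gamma(0)=0$. Also
$$\Gamma(x/t)=1+\frac{mx_n}t-\frac{t^m}{|x-te_n|^m}.$$
So the integral converges, $v$ is smooth off $S$, and we may differentiate under the integral sign. In particular
$$\frac{v_\rho}\rho=m\int_0^\infty\frac{a(t)\,t^m}{|x-te_n|^{m+2}}\,dt$$
is positive and decreasing in $\rho$. The linear operator in (5.1) annihilates $1$, $x_n$ and $|x-te_n|^{-m}$. Using continuity on the negative axis, we conclude that
$$F(D^2v)=0\quad\text{in }\mathbb R^n\setminus S.\tag{5.4}$$

### Step 3. Estimates for the potential

From now on $r$ is small, and $\varepsilon$ and $a$ without an argument mean $\varepsilon(r)$ and $a(r)$. We claim that
$$v(x)=m\varepsilon x_n-J(x)+O(ra),\qquad J(x):=\int_{r/2}^{2r}\frac{a(t)\,t^m}{|x-te_n|^m}\,dt,\tag{5.5}$$
$$|Dv(x)-m\varepsilon e_n|\le Ca\,\Big(\frac r{\operatorname{dist}(x,S)}\Big)^m,\tag{5.6}$$
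$$x_n\,\partial_nv(x)\le v(x)+Cra.\tag{5.7}$$

For (5.5) and (5.6), we split the integral defining $v$ into four pieces.

- For $t\ge2r$ we have $|\Gamma(x/t)|\le Cr^2/t^2$ and $|D_x[\Gamma(x/t)]|\le Cr/t^2$. By (5.3), this range contributes $O(ra)$ to $v$ and $O(a)$ to $Dv$.
- On $(0,2r)$, the terms $1+mx_n/t$ contribute $m\varepsilon x_n+O(ra)$ to $v$ and $m\varepsilon e_n+O(a)$ to $Dv$.
- On $(0,r/2)$, the remaining term contributes $O(ra)$ to $v$ and $O(a)$ to $Dv$, because $|x-te_n|\ge r/2$.
- On $(r/2,2r)$, the remaining term contributes $-J$ to $v$. Its contribution to $Dv$ is at most
$$Car^m\int_{r/2}^{2r}|x-te_n|^{-m-1}\,dt\le Car^m\operatorname{dist}(x,S)^{-m}.$$

For (5.7), integrate by parts. The boundary terms vanish, and
$$x\cdot Dv-v=-\int_0^\infty a(t)\,\frac d{dt}\big[t\,\Gamma(x/t)\big]\,dt=\int_0^\infty a'(t)\,t\,\Gamma(x/t)\,dt .$$
On $(0,2r)$ use $a'\ge0$ and $t\,\Gamma(x/t)\le(m+2)r$. On $(2r,\infty)$ use $0\le ta'(t)\le a(t)$. This shows that the right side is at most $Cra$. Since $x\cdot Dv=x_n\partial_nv+\rho v_\rho$ and $v_\rho\ge0$, (5.7) follows.

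### Step 4. The gradient near the singular ray

Let $\mathcal C=\{\rho<x_n\}$. In this cone $r/\sqrt2<x_n\le r$. Define
$$w(x)=-x_n\,\varepsilon(x_n)<0\qquad\text{for }x\in\mathcal C.$$
As $r\to0$,
$$w=-(1+o(1))\,\varepsilon x_n,\qquad Dw=-(1+o(1))\,\varepsilon e_n.\tag{5.8}$$
Restrict the integral $J$ to $t\in[x_n,x_n+r]$ and use (5.3). This gives
$$J(x)\ge2^{-1/4}\,a\,x_n^m\int_0^r\frac{ds}{(\rho+s)^m}\qquad\text{in }\mathcal C\setminus S.\tag{5.9}$$
Since $m\ge1$, it follows that $v\to-\infty$ at points of $S\setminus\{0\}$ near the origin. We set $v=-\infty$ there.

We claim that, for small $r$,
$$|Dv|\le C\varepsilon^{1-1/p}\quad\text{on }\mathcal C\cap\{v\ge3w\}.\tag{5.10}$$
At such points, (5.5) and (5.8) give $J\le(m+3+o(1))\,\varepsilon x_n$.

Suppose first that $\gamma>0$. The integral in (5.9) is at least $2^{-m}\rho^{-\gamma}$, so $a\,(r/\rho)^\gamma\le C\varepsilon$. By (5.2),
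$$r/\rho\le C|\log r|^{1/\gamma}=C\varepsilon^{-1/p}.$$

Suppose next that $\gamma=0$, so $m=1$. The integral in (5.9) is at least $\log(r/\rho)$. Since $4\cdot2^{1/4}<5$, we get $\log(r/\rho)\le5\varepsilon/a=2\sqrt{|\log r|}$. Thus
$$r/\rho\le\varepsilon^{-2/5}\le\varepsilon^{-1/p}.$$

In both cases $a\,(r/\rho)^m\le C\varepsilon^{1-1/p}$. Now (5.10) follows from (5.6).

### Step 5. Removing the singularity

Fix a smooth, concave, nondecreasing function $\Xi$ with $\Xi(s)=s$ for $s\le1$ and $\Xi(s)=2$ for $3\le s\le\infty$. In a small ball $B_R$, set $\tilde v(0)=0$ and
$$\tilde v=w\,\Xi(v/w)\quad\text{in }\mathcal C,\qquad\tilde v=v\quad\text{outside }\mathcal C\cup\{0\}.$$

Outside $\mathcal C$ we have $J=O(ra)$. By (5.5), $v>0$ on $\partial\mathcal C\setminus\{0\}$, so $\tilde v=v$ near that set. Near $S\setminus\{0\}$ we have $\tilde v=2w$. Hence $\tilde v$ is smooth in $B_R\setminus\{0\}$.

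The set $Z=B_R\cap\mathcal C\cap\{v\le w\}$ is relatively closed in $B_R\setminus\{0\}$. Off $Z\cup\{0\}$ we have $\tilde v=v$, and so $F(D^2\tilde v)=0$ by (5.4).

On $Z$, with $s=v/w\ge1$,
$$D\tilde v=\Xi'(s)\,Dv+\big(\Xi(s)-s\,\Xi'(s)\big)\,Dw,$$
where the right side means $2Dw$ if $s\ge3$. Both coefficients lie in $[0,2]$. Their sum is at least $\Xi(1)=1$, by concavity. For small $R$, (5.7) and (5.8) show that $\partial_nv\le-\varepsilon/2$ on $Z\setminus S$ and $\partial_nw\le-\varepsilon/2$ on $Z$. Therefore
$$\partial_n\tilde v\le-\varepsilon/2\quad\text{on }Z.\tag{5.11}$$
Combining (5.5), (5.6), (5.8) and (5.10), and noting that $2w\le\tilde v\le w$ on $Z$, we also get
$$|\tilde v|\le Cr\varepsilon,\qquad|D\tilde v|\le C\varepsilon^{1-1/p}\qquad\text{in }B_R\setminus\{0\}.\tag{5.12}$$

### Step 6. Conclusion

Let $u=x_n+\eta\,\tilde v$, where $\eta>0$ is a small constant. By (5.12), $u$ is Lipschitz and differentiable at $0$, with $Du(0)=e_n$. It is $C^1$ if $p>1$. This is property 1.

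On $Z$, for small $\eta$, (5.11) and (5.12) give
$$0\le\partial_nu\le1-\eta\varepsilon/2,\qquad|\partial_iu|\le C\eta\,\varepsilon^{1-1/p}\quad(i<n).$$
If $p=1$, this shows that $Du\in K_1$ once $C\eta\le1$. If $p>1$, then $2\le p'<\infty$, and for small $\eta$
$$\sum_{i=1}^n|\partial_iu|^{p'}\le1-\frac{\eta\varepsilon}2+n\,(C\eta)^{p'}\varepsilon\le1 .$$
Thus $Du\in K_p$ on $Z\cup\{0\}$. At every other point, $F(D^2u)=\eta F(D^2v)=0$. This is property 2.

Finally, $K_p\subset\{\xi_n\le1\}$. So (5.6) gives, for small $r$,
$$d_{K_p}\big(Du(-re_n)\big)\ge\partial_nu(-re_n)-1=\eta\big(m\varepsilon(r)+O(a(r))\big)\ge\frac\eta2\,\varepsilon(r).$$
Replace $u$ by $u(Rx)/R$, which is defined on $B_1$. Since $\varepsilon(Rr)\ge c\,\varepsilon(r)$ for $r\le1/2$, property 3 follows. ∎
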